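\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Backward SDEs with convex generators: a short proof of the
Delbaen--Hu--Bao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Hu and Bao proved that a backward stochastic differential equation
(BSDE) with a convex generator is well posed for all bounded terminal values
exactly when the generator is at most quadratic. They also characterized this
case by compactness, attainment and strict monotonicity properties of the
associated utility function. We give a short proof of the whole equivalence
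which uses no earlier result on BSDEs or on utility functions. In the quadratic
case, the solution is read off from a minimizing measure. In the superquadratic
case, one explicit random variable gives all the converse implications.
\end{abstract}

\section{Introduction.}

The theory of BSDEs goes back to Bismut \cite{Bis} for linear generators and to
Pardoux and Peng \cite{PP} for Lipschitz ones. We are concerned with the scalar
equation
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^T g(Z_s)\,ds+\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
where $\xi$ is bounded and $g\ge0$ is convex with $g(0)=0$. By the work of
Kobylanski \cite{Kob}, it has a unique bounded solution if $g$ grows at most
quadratically. Delbaen, Hu and Bao showed that this growth cannot be exceeded.
Their main result \cite[Theorem 2.2]{DHB} is the equivalence of seven
conditions. These concern the growth of $g$ and of its conjugate $f$, the
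solvability of (\ref{bsde}), and the problem of minimizing
$$
E_Q\Big[\xi+\int_0^T f(q_s)\,ds\Big]
$$
over probability measures $Q$, where $q$ is the drift of $B$ under $Q$.

The proof in \cite{DHB} develops dynamic programming for this problem and
analyzes the Doob--Meyer decomposition of the value process. It quotes James'
compactness theorem, in the form given in \cite{JST}, and Kobylanski's
uniqueness theorem. For non-existence, it builds a solution whose optimal
measure is not equivalent to $P$, and then changes the terminal value on a null
set of that measure. Existence for quadratic BSDEs has several other proofs, by
a fixed point argument \cite{Tev}, by Malliavin calculus and BMO estimates
\cite{BE}, and by stability of quadratic semimartingales \cite{BEK}. The passage
from the minimization problem to the BSDE was extended in \cite{DKRT}, again
through the Doob--Meyer decomposition. We do not know of a second proof of the
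full equivalence.

The proof given here needs none of these results. Apart from elementary
stochastic calculus and convex conjugation, it uses martingale representation,
Girsanov's theorem and the Dunford--Pettis theorem. It works in every dimension,
never differentiates $g$, and allows $f$ and $g$ to take the value $+\infty$, a
case left aside in \cite{DHB}.

Two observations make this possible. The first is that weak compactness alone
forces a minimizing measure to be equivalent to $P$. Restart its density process
$L$ at the time $\sigma_n$ when it falls to $1/n$. The resulting measures have
bounded cost, so their densities are uniformly integrable, while
$$
L_T/L_{\sigma_n}\longrightarrow 1_{\{L_T>0\}}.
$$
Hence $L_T>0$ a.s. Equation (\ref{bsde}) is then just the optimality condition
for this one measure. The second observation is that, when $g$ is
superquadratic, there are standard Gaussian variables $G_n$ whose means can be
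made large, just before time $T$, at almost no cost. The positive random
variable
$$
\xi=\exp\Big(-\sum_{n\ge1}|G_n|/n^2\Big)
$$
then has utility zero at all times $t<T$. This rules out attainment, solvability
and strict monotonicity at once.

The other ingredients are known, and we include their short proofs. Lemma
\ref{weak}, the implications $1\Leftrightarrow2$ and $5\Rightarrow7$, and the
entropy bound in $1\Rightarrow3$ come from \cite{DHB}. Lemma \ref{lsc} is a form
of their Remark 2.1, and they already use large drifts on short intervals to
disprove compactness. The uniqueness argument is the convexity method of Briand
and Hu \cite{BH}. Stopping and restarting densities are the operations behind
Delbaen's m-stable sets \cite{Del}. Switching a control wherever another value
improves the Hamiltonian is classical in stochastic control (see, e.g.,
\cite{DV}), and so is the link between convex BSDEs and control problems (see
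\cite{EPQ,DHR}).

Section 2 fixes the setting, states the theorem and proves the consequences of
quadratic growth. Section 3 gives the counterexample, which completes the proof.
It ends with a short proof of the non-uniqueness theorem of \cite{DHB}, which
is not needed for the equivalence.

\section{Utility Functions and Quadratic Backward SDEs.}

Let $B$ be a Brownian motion in $\R^d$ on $(\Omega,\F_T,P)$, with augmented
natural filtration $(\F_t)_{0\le t\le T}$. Stopping times take values in
$[0,T]$, and $zx$ denotes the scalar product. We fix a convex lower
semi-continuous function $f:\R^d\to[0,\infty]$ with $f(0)=0$, and put
$$
g(z)=\sup_{x\in\R^d}\big(zx-f(x)\big).
$$
Then $g$ has the same properties, and $f(x)=\sup_z(zx-g(z))$.

Let $\cP$ be the set of probability measures $Q\ll P$. Through densities we view
it as a weakly closed subset of $L^1$. The Dunford--Pettis theorem says that a
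subset of $L^1$ is weakly compact if and only if it is weakly closed and
uniformly integrable.

The density process $L_t=E[\frac{dQ}{dP}|\F_t]$ of $Q\in\cP$ is continuous and
stays at zero once it gets there. By martingale representation,
$dL_t=L_tq_t\,dB_t$ for a predictable process $q$, which we call the
\emph{drift} of $Q$. Under $Q$ we have $\min_tL_t>0$ and
$\int_0^T|q_s|^2ds<\infty$ a.s., and Girsanov's theorem (see
\cite[Chapter III]{JS}) says that $B^Q=B-\int_0^\cdot q_s\,ds$ is a Brownian
motion. The penalty of $Q$ and the dynamic utility of $\xi\in L^\infty(\F_T)$
are
$$
C_0(Q)=E_Q\Big[\int_0^Tf(q_s)\,ds\Big],\qquad
U_\sigma(\xi)=\essinf_{Q\sim P}
E_Q\Big[\xi+\int_\sigma^Tf(q_s)\,ds\,\Big|\,\F_\sigma\Big].
$$

\begin{definition}
A bounded solution with terminal value $\xi$ is a predictable pair $(Y,Z)$
satisfying (\ref{bsde}), where $Y$ is continuous and bounded and
$\int_0^T(|Z_s|^2+g(Z_s))\,ds<\infty$ a.s.
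\end{definition}

If $|Y|\le K$, It\^o's formula for $e^Y$ and localization give
$E\int_0^T(g(Z_s)+\frac12|Z_s|^2)\,ds\le e^{2K}$. The integrability required in
\cite{DHB} is therefore automatic.

\begin{lemma}\label{weak}
For every bounded solution $(Y,Z)$, every $Q\in\cP$ and every stopping time
$\sigma$,
$$
Y_\sigma\le E_Q\Big[Y_T+\int_\sigma^Tf(q_s)\,ds\,\Big|\,\F_\sigma\Big]
\qquad Q\text{-a.s.}
$$
In particular, $Y_\sigma\le U_\sigma(Y_T)$.
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t\ge\sigma:\int_\sigma^t|Z_s|^2ds\ge n\}\wedge T$. Since
$Zq-g(Z)\le f(q)$ and $f\ge0$,
$$
Y_\sigma\le Y_{\tau_n}+\int_\sigma^Tf(q_s)\,ds+\int_\sigma^{\tau_n}Z_s\,dB^Q_s .
$$
Take conditional expectations under $Q$ and let $n\to\infty$, using bounded
convergence for $Y_{\tau_n}$.
\end{proof}

\begin{lemma}\label{lsc}
If $g$ is finite, then for every $Q\in\cP$,
$$
C_0(Q)=\sup\big\{Y_0-E_Q[Y_T]\;:\;(Y,Z)\text{ is a bounded solution}\big\}.
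$$
In particular, $C_0$ is weakly lower semi-continuous.
\end{lemma}

\begin{proof}
The inequality $\ge$ is Lemma \ref{weak}. For the other, take a dense sequence
$z_1=0,z_2,\dots$ in $\R^d$ and put $f_n(x)=\max_{i\le n}(z_ix-g(z_i))$. As $g$
is continuous, $0\le f_n\uparrow f$. Fix $n$, and let $Z_t$ be the first $z_i$
attaining this maximum at $x=q_t$. Put
$Y=\int_0^\cdot g(Z_s)\,ds-\int_0^\cdot Z_s\,dB_s$ and
$\tau_m=\inf\{t:|Y_t|\ge m\}\wedge T$. Since $g(0)=0$, stopping at $\tau_m$
gives a bounded solution. Since $Z$ is bounded,
$$
Y_0-E_Q[Y_{\tau_m}]=E_Q\Big[\int_0^{\tau_m}f_n(q_s)\,ds\Big].
$$
Let $m\to\infty$ and then $n\to\infty$, by monotone convergence.
\end{proof}

We can now state the theorem of Delbaen, Hu and Bao, keeping their numbering of
the conditions.

\begin{theorem}\label{main}
The seven conditions below are equivalent.
\begin{enumerate}
\item $\liminf_{|x|\to\infty}f(x)/|x|^2>0$.
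\item $\limsup_{|z|\to\infty}g(z)/|z|^2<\infty$.
\item Each set $\{Q\in\cP:C_0(Q)\le k\}$, $k>0$, is weakly compact.
\item Each $\xi\in L^\infty(\F_T)$ satisfies $U_0(\xi)=E_Q[\xi]+C_0(Q)$ for some
$Q\ll P$.
\item Each $\xi\in L^\infty(\F_T)$ satisfies $U_0(\xi)=E_Q[\xi]+C_0(Q)$ for some
$Q\sim P$.
\item Each $\xi\in L^\infty(\F_T)$ is the terminal value of exactly one bounded
solution of (\ref{bsde}).
\item $U_0$ is strictly monotone: if $\eta\le\xi$ in $L^\infty(\F_T)$ and
$P(\eta<\xi)>0$, then $U_0(\eta)<U_0(\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Once $\xi$ is fixed, we write $J(Q)=E_Q[\xi]+C_0(Q)$.

\medskip
$1\Leftrightarrow2$: For $\gamma>0$ and $b\ge0$, conjugation shows that
\begin{equation}\label{growth}
f(x)\ge\frac{|x|^2}{2\gamma}-b\ \text{ for all }x
\quad\Longleftrightarrow\quad
g(z)\le\frac\gamma2|z|^2+b\ \text{ for all }z.
\end{equation}
Since $f\ge0$, condition 1 means that the left side holds for some $\gamma,b$.
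Condition 2 means the same for the right side, because an upper bound for a
convex function on a sphere extends to the ball.

\medskip
$1\Rightarrow3$: If $C_0(Q)\le k$, then (\ref{growth}) gives
$E_Q\int_0^T|q_s|^2ds\le2\gamma(k+bT)$, and so
$$
E[L_T\log L_T]=E_Q\Big[\int_0^Tq_s\,dB_s^Q+\frac12\int_0^T|q_s|^2ds\Big]
\le\gamma(k+bT).
$$
Thus $\{C_0\le k\}$ is uniformly integrable. As $g$ is finite, this set is
weakly closed by Lemma \ref{lsc}.

\medskip
$3\Rightarrow5$: By condition 3, $C_0$ and hence $J$ are weakly lower
semi-continuous. Outside the weakly compact set $\{C_0\le2\|\xi\|_\infty+1\}$,
which contains $P$, we have $J>J(P)$. So $J$ attains its minimum over $\cP$ at
some $Q$, with $C_0(Q)<\infty$. It suffices to show that $Q\sim P$.

{\bf Step 1.} \emph{Stopping the density.} Let $\sigma$ be a stopping time and
$A\in\F_\sigma$. Put $\rho=\sigma$ on $A$ and $\rho=T$ off $A$. The measure $Q'$
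with density $L_\rho$ has drift $q1_{[0,\rho]}$ and agrees with $Q$ on
$\F_\rho$. From $J(Q)\le J(Q')$ we get
\begin{align*}
E_Q\Big[1_A\int_\sigma^Tf(q_s)\,ds\Big]&=C_0(Q)-C_0(Q')\\
&\le E\big[1_A(L_\sigma-L_T)\xi\big]\le2\|\xi\|_\infty Q(A).
\end{align*}
As $A$ is arbitrary,
\begin{equation}\label{cost}
E_Q\Big[\int_\sigma^Tf(q_s)\,ds\,\Big|\,\F_\sigma\Big]\le2\|\xi\|_\infty
\qquad Q\text{-a.s.}
\end{equation}

{\bf Step 2.} \emph{Restarting the density.} Let
$\sigma_n=\inf\{t:L_t\le1/n\}\wedge T$, so that $L_{\sigma_n}\ge1/n$ by
continuity. The probability measure $Q_n$ with density $D_n=L_T/L_{\sigma_n}$
has drift $q1_{(\sigma_n,T]}$. By (\ref{cost}),
$$
C_0(Q_n)=E_Q\Big[L_{\sigma_n}^{-1}\int_{\sigma_n}^Tf(q_s)\,ds\Big]
\le2\|\xi\|_\infty E_Q\big[L_{\sigma_n}^{-1}\big]=2\|\xi\|_\infty .
$$
Condition 3 now makes $(D_n)$ uniformly integrable. On $\{L_T=0\}$ we have
$D_n=0$. On $\{L_T>0\}$ the path of $L$ has a positive minimum, so $\sigma_n=T$
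and $D_n=1$ for large $n$. Hence $P(L_T>0)=\lim_nE[D_n]=1$.

\medskip
$5\Rightarrow4$ and $5\Rightarrow7$: The first is trivial. For the second, take
$Q\sim P$ optimal for $\xi$. Then
$U_0(\eta)\le E_Q[\eta]+C_0(Q)<J(Q)=U_0(\xi)$.

\medskip
$1\Rightarrow6$: \emph{Existence.} Condition 3 holds, so we may take the
minimizer $Q\sim P$ found above. Put
$$
Y_t=E_Q\Big[\xi+\int_t^Tf(q_s)\,ds\,\Big|\,\F_t\Big].
$$
Then $Y_0=J(Q)$, $Y_T=\xi$, and $Y$ is bounded by (\ref{cost}). The
$Q$-martingale $M=Y+\int_0^\cdot f(q_s)\,ds$ is an It\^o process, being the
quotient of the $P$-martingales $LM$ and $L$. It has no drift under $Q$, so
$dM=-Z\,dB^Q$ for some predictable $Z$ with $\int_0^T|Z_s|^2ds<\infty$. In other
words,
\begin{equation}\label{linear}
dY_t=\big(Z_tq_t-f(q_t)\big)\,dt-Z_t\,dB_t .
\end{equation}
It remains to show that $Zq-f(q)=g(Z)$, $dt\otimes P$-a.e.

Fix an integer $n$ and a point $x$ with $f(x)<\infty$, and set
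$$
\Delta=\big(Zx-f(x)\big)-\big(Zq-f(q)\big),\qquad
\Gamma=\{\Delta>0,\ |q|\le n\}.
$$
Let $q'=x$ on $\Gamma$ and $q'=q$ elsewhere. As $q'-q$ is bounded, Girsanov's
theorem under $Q$ gives a measure $Q'\sim Q$ with drift $q'$. By (\ref{linear}),
$$
Y_t+\int_0^t\big(f(q'_s)+\Delta_s1_\Gamma(s)\big)\,ds
=Y_0-\int_0^tZ_s\,dB^{Q'}_s .
$$
This $Q'$-local martingale is bounded below, so it is a supermartingale. Thus
$$
J(Q')+E_{Q'}\Big[\int_0^T\Delta_s1_\Gamma(s)\,ds\Big]\le J(Q).
$$
Since $J(Q)$ is finite and minimal, $\Gamma$ is a $dt\otimes P$-null set. As $n$
is arbitrary, $Zx-f(x)\le Zq-f(q)$ a.e. Now let $(x,f(x))$ run through a
countable dense subset of the graph of $f$ in $\R^d\times\R$. This gives
$g(Z)\le Zq-f(q)$ a.e., and the reverse inequality holds by the definition
of $g$.

\emph{Uniqueness.} Let $(Y,Z)$ and $(Y',Z')$ be bounded solutions with terminal
value $\xi$. For $0<\theta<1$, define $(V,W)$ by
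$$
(Y,Z)=\theta\,(Y',Z')+(1-\theta)(V,W).
$$
Then $V$ is bounded, $V_T=\xi$ and $dV=a\,dt-W\,dB$, where by convexity and
(\ref{growth})
$$
a=\frac{g(Z)-\theta g(Z')}{1-\theta}\le g(W)\le\frac\gamma2|W|^2+b .
$$
By It\^o's formula, $e^{\gamma(bt-V_t)}$ is a bounded submartingale. Its final
value is at most $e^{\gamma(bT+\|\xi\|_\infty)}$, so
$$
Y_t-\theta Y'_t=(1-\theta)V_t\ge-(1-\theta)\big(bT+\|\xi\|_\infty\big).
$$
Letting $\theta\to1$ gives $Y\ge Y'$. By symmetry $Y=Y'$, and then $Z=Z'$ a.e.\
because $Y-Y'$ has quadratic variation $\int_0^\cdot|Z_s-Z_s'|^2ds$.

\medskip
$4\Rightarrow1$, $6\Rightarrow1$ and $7\Rightarrow1$: All three are contained in
Theorem \ref{nonex} below.
\end{proof}

\begin{remark}
The solution in condition 6 is the utility process. Indeed,
$Y_\sigma\ge U_\sigma(\xi)$ by construction, and Lemma \ref{weak} gives the
opposite inequality.
\end{remark}

\section{Superquadratic Backward SDEs.}

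From now on condition 1 fails. By (\ref{growth}), this is the same as
$\limsup_{|z|\to\infty}g(z)/|z|^2=\infty$.

\subsection{A terminal value without a solution}

The next statement includes the non-existence theorem \cite[Theorem 3.1]{DHB}.

\begin{theorem}[Non-existence]\label{nonex}
There is a random variable $\xi$ with $0<\xi\le1$ a.s.\ and $U_t(\xi)=0$ for all
$t<T$. No bounded solution has terminal value $\xi$, and conditions 4, 6 and 7
all fail.
\end{theorem}

\begin{proof}
For $n\ge1$, choose $x_n$ with $|x_n|^2\ge n^7/T$ and $f(x_n)\le|x_n|^2/n^7$.
Put $\delta_n=n^6/|x_n|^2$, so that $\delta_n\le T/n$ and
$\delta_nf(x_n)\le1/n$. Define
$$
G_n=\frac{x_n(B_T-B_{T-\delta_n})}{n^3},\qquad
\xi=\exp\Big(-\sum_{n\ge1}\frac{|G_n|}{n^2}\Big).
$$
Each $G_n$ is standard Gaussian under $P$. The series therefore has finite
expectation, and $0<\xi\le1$ a.s.

Let $Q_n\sim P$ have the deterministic drift $x_n1_{(T-\delta_n,T]}$. Under
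$Q_n$, the variable $G_n$ is Gaussian with mean $n^3$ and variance $1$, and it
is independent of $\F_{T-\delta_n}$. Fix $t<T$. As soon as $T-\delta_n\ge t$,
$$
0\le U_t(\xi)\le E_{Q_n}\big[e^{-G_n/n^2}\big]+\delta_nf(x_n)
\le e^{-n+1/(2n^4)}+\frac1n .
$$
Hence $U_t(\xi)=0$.

Condition 7 fails because $U_0(\xi)=0=U_0(0)$. Condition 4 fails because
$E_Q[\xi]+C_0(Q)>0$ for every $Q\ll P$. Finally, a bounded solution with
terminal value $\xi$ would satisfy $Y_t\le0$ for $t<T$, by Lemma \ref{weak}. By
continuity $\xi=Y_T\le0$, which is false.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Infinitely many solutions}

We close with \cite[Theorem 3.3]{DHB}. As in that paper, a new solution starts
below the given one and catches up with it. Here the catching up is done in a
single run, along which the stochastic integral stays bounded by $1$.

\begin{theorem}[Non-uniqueness]
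Let $g$ be finite and superquadratic, and let $(Y,Z)$ be a bounded solution with
terminal value $\xi$. Then every $y<Y_0$ is the initial value of infinitely many
bounded solutions with terminal value $\xi$.
\end{theorem}

\begin{proof}
For $n\ge1$, choose $z_n$ with $g(z_n)\ge8^n\max(|z_n|^2,1/T)$. Put $t_0=0$ and
$t_n=t_{n-1}+1/g(z_n)$, so that $t_n\uparrow t_\infty<T$. Let
$$
\tau_n=\inf\big\{t\ge t_{n-1}:|z_n(B_t-B_{t_{n-1}})|\ge2^{-n}\big\}\wedge t_n .
$$
Doob's inequality gives $P(\tau_n<t_n)\le4^n|z_n|^2/g(z_n)\le2^{-n}$. By the
Borel--Cantelli lemma, a.s.\ $\tau_n=t_n$ for all large $n$. Define
$W=\sum_nz_n1_{(t_{n-1},\tau_n]}$ and
$$
V_t=y+\int_0^tg(W_s)\,ds-\int_0^tW_s\,dB_s,\qquad t<t_\infty .
$$
The stochastic integral is bounded by $\sum_n2^{-n}=1$, and each $n$ with
$\tau_n=t_n$ adds $1$ to the first integral. So $V\ge y-1$, and $V_t\to\infty$
as $t\uparrow t_\infty$. The first time $\rho$ at which $V$ meets $Y$ thus
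satisfies $0<\rho<t_\infty$.

The pair equal to $(V,W)$ on $[0,\rho]$ and to $(Y,Z)$ afterwards solves
(\ref{bsde}) and starts at $y$. It is a bounded solution, since $y-1\le V\le Y$
on $[0,\rho]$. Its second component equals $z_1$ on the non-empty interval
$(0,\tau_1\wedge\rho]$, so the infinitely many possible choices of $z_1$ give
distinct solutions.
\end{proof}

\end{document}
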